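\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\K}{\mathbb K}
\newcommand{\cc}{\mathbb C}
\newcommand{\sL}{\mathscr L}
\newcommand{\da}{\dagger}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\ma}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}
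\title[Optimal standard forms]{Optimal standard forms of operator $*$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher, Kaad and Mesland represented operator $*$-correspondences on Hilbert space so that a symmetry implements the inner product. For concrete correspondences their representation increases the matrix norms by a factor of at most $\sqrt2$. We show that the best factor is the square root of the golden ratio, and we determine the best lower bound for every prescribed upper bound. We characterize the correspondences which have a completely isometric standard form. Our representations also embed the abstract algebra of compact operators, with optimal bounds in the concrete case, and this yields an intrinsic linking operator $*$-algebra. For arbitrary correspondences, the best common factor for the module and its coefficient algebras is $2$.
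\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Algebras of differentiable elements in a $C^*$-algebra often carry matrix norms for which the involution is a complete isometry, although the $C^*$-identity fails. These \emph{operator $*$-algebras} entered noncommutative geometry through the work of Mesland \cite{Mes} and of Kaad and Lesch \cite{KL} on the unbounded Kasparov product. Their inner product bimodules, the \emph{operator $*$-correspondences}, were studied by Blecher, Kaad and Mesland in \cite{BKM}. The inner product on such a module satisfies a Cauchy--Schwarz inequality, but it need not determine the norm.

For rigged modules and Morita contexts, where contractive approximate identities are available, representations and linking algebras were constructed in \cite{Ble:Gen,BMP}. The main theorem of \cite{BKM} requires no approximate identities. It says that every operator $*$-correspondence $\X$ from $\A$ to $\B$ has a \emph{standard form representation}: up to completely bounded isomorphism, $\X$ is a bimodule of Hilbert space operators with inner product $(S,T)\mapsto US^*UT$ for a symmetry $U$. There is a quantitative version when $\X$ is \emph{concrete}, meaning that the underlying bimodule has a completely isometric representation. In that case \cite[Section 4.1]{BKM} provides a standard form which is completely isometric on $\A$ and $\B$ and satisfies
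\[
\|x\|\le\|\pi_\X(x)\|\le\sqrt2\,\|x\|
\]
for all matrices $x$ over $\X$. We know of no later improvement of this result.

Three questions remain. What is the best constant? When can $\pi_\X$ be completely isometric? Can the abstract algebra of compact operators $\K(\X)$ be embedded at the same time? The last question lies behind the problem posed at the end of \cite{BKM}, which asks for an intrinsic description of the linking algebra. Indeed, the linking algebra defined there depends on a choice of standard form, and a standard form may annihilate $\K(\X)$.

Here we answer these questions. For a concrete correspondence and any $t>1$ we construct a standard form which is completely isometric on $\A$ and $\B$ and satisfies
\[
\sqrt{t^2-t^{-2}}\,\|x\|\le\|\pi_\X(x)\|\le t\|x\|,\qquad
(t^2-1)\|k\|\le\|\pi_\K(k)\|\le t^2\|k\|
\]
for all matrices $x$ over $\X$ and $k$ over $\K(\X)$. Both lower bounds are optimal for every $t$ (Theorem \ref{t:sharp}). In particular, the best replacement for $\sqrt2$ is $\sqrt\varphi=1.272\ldots$, where $\varphi=(1+\sqrt5)/2$.

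We also obtain an exact formula for the largest norm that a given matrix over $\X$ can have in a representation with these upper bounds (Theorem \ref{t:formula}). It shows that $\X$ has a completely isometric standard form if and only if $\X$ is concrete and
\[
\big\|m_{11}+m_{12}(1-\inn{y,m_{22}})^{-1}\inn{y,m_{21}}\big\|\le1
\]
for all block matrices $m=(m_{ij})$ and matrices $y$ over $\X$ of norm less than one (Theorem \ref{t:iso}). For a correspondence which is not assumed to be concrete, we find a standard form which embeds $\K(\X)$ and multiplies the matrix norms on $\A$, $\B$ and $\X$ by factors between $1$ and $2$. This common constant is again optimal (Theorem \ref{t:general}).

The proof in \cite{BKM} uses the representation theorem for completely bounded bilinear maps. We instead describe the unit balls of a universal linking algebra and apply the Blecher--Ruan--Sinclair theorem \cite{BRS}. This way of constructing universal operator algebras is due to Blecher and Paulsen \cite{BP}; see also \cite{LMP}. The linear fractional expressions that we use, and the rule for multiplying them, are classical in the theory of transfer function realizations, see for example \cite{Ag}. What makes them effective here is that they can be computed corner by corner.

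For a single algebra, the existence of a completely bounded embedding is Blecher's theorem \cite{Ble:CBC}. Quantitative versions are known (see \cite[Section 5.2]{BLM} and \cite[Chapter 6]{Pis}), and we claim no novelty for the sufficiency of the constant $2$ in that case. Kaneda and Paulsen \cite{KP} characterized the products on a given operator space which can be represented completely isometrically. Our problem differs from theirs in that only the norms on certain subspaces of the linking algebra are prescribed.

\subsection*{Structure of the paper}
In Section \ref{s:alg} we construct operator $*$-algebra norms from linear fractional transformations. Section \ref{s:cor} recalls operator $*$-correspondences and sets up their algebraic linking algebra. Section \ref{s:ex} contains the example responsible for all our optimality statements. The main results are proved in Section \ref{s:main}, which ends with the intrinsic description of the linking operator $*$-algebra.

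\section{Operator $*$-algebras}\label{s:alg}

\subsection{Definitions}
We follow the terminology of \cite{BKM}. Operator spaces are complete. We write $M(V)$ for the collection of all finite rectangular matrices over $V$; these are normed by adding zero rows or columns. Linear maps are applied entrywise, and matrices in a formula are understood to have compatible sizes. In every operator space we have
\begin{equation}\label{eq:col}
\left\|\ma{\xi\\ \eta}\right\|^2\le\|\xi\|^2+\|\eta\|^2 .
\end{equation}

\begin{dfn}
An \emph{operator algebra} is an operator space $\A$ with an associative product such that $\|ab\|\le\|a\|\|b\|$ for $a,b\in M(\A)$. It is \emph{concrete} if it has a completely isometric homomorphism into some $B(H)$. An \emph{operator $*$-algebra} is an operator algebra with a $*$-algebra involution $\da$ such that $\|a^\da\|=\|a\|$ for $a\in M(\A)$, where $(a^\da)_{ij}=(a_{ji})^\da$.
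\end{dfn}

The notation $\A^1=\A\oplus\cc1$ always means that a new unit is adjoined. A \emph{symmetry} is a selfadjoint unitary. We will use the following two results.
\begin{enumerate}
\item (Blecher--Ruan--Sinclair \cite[Theorem 3.1]{BRS}.) An operator algebra with a unit of norm one has a unital completely isometric homomorphism into some $B(H)$.
\item (Meyer \cite[Theorem 3.1]{Mey}.) Let $\A\subseteq B(H)$ be a closed subalgebra with $1_H\notin\A$, and let $\sigma:\A\to B(G)$ be a completely contractive homomorphism. Then $a+\lambda1_H\mapsto\sigma(a)+\lambda1_G$ is completely contractive.
\end{enumerate}

\subsection{Linear fractional norms}
We begin with a familiar observation from systems theory.

\begin{lemma}\label{l:feedback}
Let $L,V,S,T$ be bounded operators between Hilbert spaces such that $\|S\|,\|T\|\le1$ and
\[
\ma{L\\ V}=T\ma{1\\ SV}.
\]
Then $\|L\|\le1$.
\end{lemma}
\begin{proof}
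For every vector $h$ we have $\|Lh\|^2+\|Vh\|^2\le\|h\|^2+\|SVh\|^2\le\|h\|^2+\|Vh\|^2$.
\end{proof}

In the rest of this subsection we work with the following data.

\begin{assu}\label{a:data}
We are given a unital $*$-algebra $\R$, a unital $*$-subalgebra $\D$ which is an operator $*$-algebra with $\|1\|=1$, and a nonempty set $\cS\subseteq M(\R)$, such that:
\begin{enumerate}
\item $\cS$ is closed under direct sums and under $\da$;
\item $\D$ and the entries of the members of $\cS$ generate $\R$ as an algebra;
\item $1-ds$ is invertible in $M_j(\R)$ whenever $s\in\cS\cap M_{i,j}(\R)$ and $d\in M_{j,i}(\D)$ is a contraction.
\end{enumerate}
\end{assu}

For $s\in\cS$ and a contraction $d=(d_{ij})_{i,j=1}^2\in M(\D)$, written in block form, put
\[
F(d,s):=d_{11}+d_{12}\,s\,(1-d_{22}s)^{-1}d_{21}.
\]
Thus $\ell=F(d,s)$ if and only if there is a $v\in M(\R)$, necessarily $v=(1-d_{22}s)^{-1}d_{21}$, with
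\begin{equation}\label{eq:system}
\ma{\ell\\ v}=d\ma{1\\ sv}.
\end{equation}
Let $\F$ be the set of all the matrices $F(d,s)$, and define
\[
\|\ell\|_\cS:=\inf\{\lambda>0\mid\ell\in\lambda\F\},\qquad\ell\in M(\R).
\]

\begin{prop}\label{p:lft}
The set $\F$ contains $\cS$ and all contractions in $M(\D)$, and $\|\cdot\|_\cS$ is finite. Moreover:
\begin{enumerate}
\item If a unital homomorphism $\sigma:\R\to B(G)$ is completely contractive on $\D$ and maps the members of $\cS$ to contractions, then $\|\sigma(\ell)\|\le\|\ell\|_\cS$ for all $\ell\in M(\R)$.
\item There are a Hilbert space $H$, a symmetry $U\in B(H)$ and a unital homomorphism $\omega:\R\to B(H)$ such that $\|\omega(\ell)\|=\|\ell\|_\cS$ for $\ell\in M(\R)$ and $\omega(\ell^\da)=U\omega(\ell)^*U$ for $\ell\in\R$.
\end{enumerate}
In particular $\|\ell^\da\|_\cS=\|\ell\|_\cS$ for all $\ell\in M(\R)$.
\end{prop}
\begin{proof}
Taking $d=d_{11}\oplus0$ gives the contractions in $M(\D)$, and taking $d=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ gives $\cS$. A permutation of the blocks of $d\oplus d'$ shows that $\F$ is closed under direct sums. If $(\ell,v,d,s)$ and $(\ell',v',d',s')$ satisfy \eqref{eq:system}, then
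\[
\ma{\ell\ell'\\ v\ell'\\ v'}
=\ma{d_{11}&d_{12}&0\\ d_{21}&d_{22}&0\\0&0&1}
\ma{d'_{11}&0&d'_{12}\\0&1&0\\ d'_{21}&0&d'_{22}}
\ma{1\\ sv\ell'\\ s'v'}.
\]
This is \eqref{eq:system} for $\ell\ell'$ and $s\oplus s'$. Hence $\F$ is closed under products.

Since $\F$ contains the scalar contractions, it follows that each $\F\cap M_{i,j}(\R)$ is absolutely convex. The elements of $\R$ on which $\|\cdot\|_\cS$ is finite form a subalgebra containing the generators, and
\[
\max_{i,j}\|\ell_{ij}\|_\cS\le\|\ell\|_\cS\le\sum_{i,j}\|\ell_{ij}\|_\cS .
\]
So $\|\cdot\|_\cS$ is a family of finite submultiplicative seminorms satisfying Ruan's axioms. Assertion (1) follows by applying $\sigma$ to \eqref{eq:system} and using Lemma \ref{l:feedback}.

To prove (2), note that $\|1\|_\cS$ is $0$ or $1$. In the first case take $H=0$. In the second case, divide $\R$ by the ideal of elements of seminorm zero and complete. The Blecher--Ruan--Sinclair theorem then gives a unital homomorphism $\rho:\R\to B(G)$ with $\|\rho(\ell)\|=\|\ell\|_\cS$ on $M(\R)$. The homomorphism $\ell\mapsto\rho(\ell^\da)^*$ satisfies the hypotheses of (1). Using the doubling construction of \cite{BKM}, we may therefore take
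\[
H:=G\oplus G,\qquad\omega(\ell):=\ma{\rho(\ell)&0\\0&\rho(\ell^\da)^*},\qquad U:=\ma{0&1\\1&0}.\qedhere
\]
\end{proof}

\subsection{Renorming an operator $*$-algebra}
Part (1) of the next result is a quantitative form of Blecher's theorem \cite{Ble:CBC}. We include the proof because we also need part (2).

\begin{prop}\label{p:renorm}
Let $\A$ be an operator $*$-algebra, let $t>1$ and put $\kappa:=(1-t^{-2})^{-1/2}$. There are matrix norms $\|\cdot\|'$ making $\A^1$ an operator $*$-algebra with $\|1\|'=1$, such that:
\begin{enumerate}
\item $(t-1)\|a\|\le\|a\|'\le t\|a\|$ for $a\in M(\A)$;
\item if an operator space $\X$ is a left $\A$-module with $\|ax\|\le\|a\|\|x\|$ for $a\in M(\A)$ and $x\in M(\X)$, then $\|ux\|\le\kappa\|u\|'\|x\|$ for $u\in M(\A^1)$ and $x\in M(\X)$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $\R=\A^1$, $\D=\cc1$ and $\cS=\{a\in M(\A)\mid\|a\|\le1/t\}$, and put $\|\cdot\|':=\|\cdot\|_\cS$. The Neumann series verifies Assumption \ref{a:data}(3) and gives
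\[
F(d,a)=d_{11}+\sum_{n\ge0}d_{12}\,a\,(d_{22}a)^nd_{21}.
\]
Here $d_{11}$ is a scalar contraction, and the sum lies in $M(\A)$ and has norm at most $(t-1)^{-1}$. Consequently
\[
\max\{\|\lambda\|,(t-1)\|a\|\}\le\|\lambda+a\|'\le\|\lambda\|+t\|a\|,\qquad\lambda\in M(\cc),\ a\in M(\A).
\]
Together with Proposition \ref{p:lft}, this proves everything except (2).

For (2) it suffices to show that $\|ux\|\le\kappa\|x\|$ when $u=F(d,a)$. Multiplying \eqref{eq:system} by $x$ gives
\[
\ma{ux\\ vx}=d\ma{x\\ avx}.
\]
Let $N$ be the norm of the left side. By \eqref{eq:col} we have $N^2\le\|x\|^2+t^{-2}N^2$, so $\|ux\|\le N\le\kappa\|x\|$.
\end{proof}

\section{Operator $*$-correspondences}\label{s:cor}

\subsection{Definitions}
Let $\A$ and $\B$ be operator $*$-algebras. An \emph{operator $\A$-$\B$-bimodule} is an operator space $\X$ with a bimodule structure such that $\|ax\|\le\|a\|\|x\|$ and $\|xb\|\le\|x\|\|b\|$ for all matrices $a,x,b$ over $\A,\X,\B$.

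\begin{dfn}[\cite{BKM}]
An \emph{operator $*$-correspondence} from $\A$ to $\B$ is an operator $\A$-$\B$-bimodule $\X$ with a pairing $\inn{\cdot,\cdot}:\X\times\X\to\B$, linear in the second variable, such that
\[
\inn{x,yb}=\inn{x,y}b,\qquad\inn{x,y}^\da=\inn{y,x},\qquad\inn{ax,y}=\inn{x,a^\da y},
\]
and such that $\|\inn{x,y}\|\le\|x\|\|y\|$ for $x,y\in M(\X)$. Here $\inn{x,y}_{ij}=\sum_n\inn{x_{ni},y_{nj}}$.
\end{dfn}

The conjugate space $\X^\da$ is an operator $\B$-$\A$-bimodule, with $bx^\da a:=(a^\da xb^\da)^\da$ and $\|x^\da\|:=\|x\|$, where $(x^\da)_{ij}=(x_{ji})^\da$.

\begin{dfn}
A \emph{representation} $\pi$ of $\X$ consists of a Hilbert space $H$, a symmetry $U\in B(H)$, completely bounded homomorphisms $\pi_\A:\A\to B(H)$ and $\pi_\B:\B\to B(H)$, and a completely bounded linear map $\pi_\X:\X\to B(H)$, such that
\begin{gather*}
\pi_\X(ax)=\pi_\A(a)\pi_\X(x),\qquad\pi_\X(xb)=\pi_\X(x)\pi_\B(b),\\
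U\pi_\A(a)^*U=\pi_\A(a^\da),\qquad U\pi_\B(b)^*U=\pi_\B(b^\da),\qquad
U\pi_\X(x)^*U\pi_\X(y)=\pi_\B(\inn{x,y}).
\end{gather*}
As in \cite{BKM}, it is a \emph{standard form representation} if the three maps are cb-isomorphisms onto their images. We call $\pi$ \emph{$t$-bounded} if $\pi_\A$ and $\pi_\B$ are completely contractive and $\|\pi_\X\|_\cb\le t$.
\end{dfn}

We put $\pi_{\X^\da}(x^\da):=U\pi_\X(x)^*U$. This is a bimodule map with the same cb-norm as $\pi_\X$.

\begin{dfn}
We call $\X$ \emph{concrete} if there are completely isometric homomorphisms $\gamma_\A,\gamma_\B$ and a complete isometry $\gamma_\X$ from $\A,\B$ and $\X$ into some $B(H_0)$, such that $\gamma_\X(ax)=\gamma_\A(a)\gamma_\X(x)$ and $\gamma_\X(xb)=\gamma_\X(x)\gamma_\B(b)$.
\end{dfn}

This is the standing assumption of \cite[Section 4.1]{BKM}. It does not involve the inner product, and it can be expressed without Hilbert spaces.

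\begin{lemma}\label{l:concrete}
The correspondence $\X$ is concrete if and only if the matrix norms on $\A$ and $\B$ extend to operator $*$-algebra norms on $\A^1$ and $\B^1$, with units of norm one, for which $\X$ is an operator $\A^1$-$\B^1$-bimodule.
\end{lemma}
\begin{proof}
Suppose that $\X$ is concrete. After adding a zero summand to the three maps, we may assume that $1_{H_0}$ lies in neither $\gamma_\A(\A)$ nor $\gamma_\B(\B)$. Norm $\A^1$ and $\B^1$ through the unital extensions of $\gamma_\A$ and $\gamma_\B$. The bimodule inequalities are then clear. Meyer's theorem, applied to $a\mapsto\gamma_\A(a^\da)^*$, gives $\|u^\da\|\le\|u\|$ for $u\in M(\A^1)$, and hence equality. The same argument applies to $\B^1$.

Conversely, $\A^1$ and $\B^1$ are concrete by the Blecher--Ruan--Sinclair theorem. The Christensen--Effros--Sinclair theorem (\cite[Corollary 3.3]{CES}, \cite[Theorem 3.3.1]{BLM}) states that maps $\gamma$ as above exist for every unital operator bimodule over unital concrete operator algebras. We restrict these maps to $\A$, $\B$ and $\X$.
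\end{proof}

\subsection{Compact operators and the algebraic linking algebra}\label{ss:link}
Following \cite{BKM}, let $\K(\X)$ be the balanced Haagerup tensor product of $\X$ and $\X^\da$ over $\B$. This is the quotient of the Haagerup tensor product by the closed span of the elements $xb\otimes y^\da-x\otimes by^\da$. We write $xy^\da$ for the class of $x\otimes y^\da$, and $\K_0(\X)$ for the linear span of these classes. The distance to a subspace equals the distance to its closure, so
\begin{equation}\label{eq:haag}
\|k\|=\inf\{\|x\|\|y\|\mid k=xy^\da,\ x,y\in M(\X)\},\qquad k\in M(\K_0(\X)).
\end{equation}
The formulae
\begin{gather*}
(xy^\da)z=x\inn{y,z},\qquad z^\da(xy^\da)=\inn{z,x}y^\da,\qquad(xy^\da)(zw^\da)=(x\inn{y,z})w^\da,\\
a(xy^\da)=(ax)y^\da,\qquad(xy^\da)a=x(y^\da a)
\end{gather*}
extend to completely contractive products, by associativity and functoriality of the Haagerup tensor product. With the involution $(xy^\da)^\da=yx^\da$, the space $\K(\X)$ is an operator $*$-algebra, see \cite[Section 2.2]{BKM}.

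\begin{dfn}
The \emph{algebraic linking algebra} of $\X$ is the direct sum
\[
\sL(\X):=\ma{\B&\X^\da\\ \X&\A\oplus\K(\X)}.
\]
Its product is matrix multiplication, using the products above, the given algebra and module structures, and the maps $(y^\da,x)\mapsto\inn{y,x}$ and $(x,y^\da)\mapsto xy^\da$.
\end{dfn}

Associativity follows from the module identities on elementary tensors, and in general by continuity. We write the elements as sums $b+x+y^\da+a+k$, always keeping the five summands distinct. Applying $\da$ to each term makes $\sL(\X)$ a $*$-algebra. Replacing $\B$ by $\B^1=\B\oplus\cc p$ and $\A$ by $\A^1=\A\oplus\cc q$ gives a $*$-algebra $\sL^1(\X)$ with unit $p+q$. The letters $p$ and $q$ will also denote identity matrices over $\B^1$ and $\A^1$. The \emph{direct sum norm} of a matrix over $\sL(\X)$ is the maximum of the norms of its five components.

A representation $\pi$ induces a homomorphism $\pi_\K:\K(\X)\to B(H)$ with
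\[
\pi_\K(xy^\da)=\pi_\X(x)\pi_{\X^\da}(y^\da),\qquad\|\pi_\K\|_\cb\le\|\pi_\X\|_\cb^2 .
\]
It also induces a unital homomorphism $\widehat\pi:\sL^1(\X)\to B(H\oplus H)$, given by $\widehat\pi(p)=1\oplus0$ and
\[
\widehat\pi(b+x+y^\da+a+k)=\ma{\pi_\B(b)&\pi_{\X^\da}(y^\da)\\ \pi_\X(x)&\pi_\A(a)+\pi_\K(k)}.
\]
We have $\widehat\pi(\ell^\da)=(U\oplus U)\widehat\pi(\ell)^*(U\oplus U)$. For a standard form representation $\pi$, the linking algebra $\sL_\pi(\X)$ of \cite[Section 4.3]{BKM} is the closure of $\widehat\pi(\sL(\X))$.

\section{Examples}\label{s:ex}

\subsection{Continuous functions with the $L^2$-inner product}\label{ss:C01}
Let $\X=C([0,1])$ with its $C^*$-algebra matrix norms, let $\A=\B=\cc$ act by scalar multiplication, and put $\inn{x,y}=\int_0^1\overline xy$. For matrix-valued functions this reads $\inn{x,y}=\int_0^1x^*y$. Thus $\X$ is a concrete operator $*$-correspondence, and its inner product is positive definite.

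Given $0<\mu<1$, choose $w,z\in\X$ with values in $[0,1]$ and disjoint supports, such that $\|w\|=1$ and $\inn{z,z}=\mu$. The column $\left(\begin{smallmatrix}w\\ z\end{smallmatrix}\right)$ then has norm one. Moreover $\|ww^\da\|=1$ in $\K(\X)$, because the balancing is trivial and the Haagerup norm is a cross norm.

\begin{prop}\label{p:example}
Let $t\ge1$.
\begin{enumerate}
\item Every representation of $\X$ with $\|\pi_\X\|_\cb\le t$ satisfies $\|\pi_\X(w)\|^2\le t^2-\mu^2t^{-2}$.
\item Every homomorphism $\sigma:\K(\X)\to B(H)$ with $\|\sigma\|_\cb\le t$ satisfies $\|\sigma(ww^\da)\|\le t-\mu$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $e:=\pi_\B(1)$ and let $h$ be a unit vector. Let $h'$ be whichever of $h$ and $eh$ has the smaller norm. Then $\pi_\X(x)h'=\pi_\X(x)h$ for all $x\in\X$, and
\[
\mu\|h'\|\le\mu\|eh\|=\|\pi_{\X^\da}(z^\da)\pi_\X(z)h\|\le t\|\pi_\X(z)h'\|.
\]
The norm of the column gives $\|\pi_\X(w)h'\|^2+\|\pi_\X(z)h'\|^2\le t^2\|h'\|^2$. Therefore
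\[
\|\pi_\X(w)h\|^2\le(t^2-\mu^2t^{-2})\|h'\|^2\le t^2-\mu^2t^{-2}.
\]

(2) Put
\[
T:=\frac1t\,\sigma\ma{ww^\da&wz^\da\\ zw^\da&zz^\da},\qquad
L:=\frac{\sigma(ww^\da)}{t-\mu},\qquad V:=\frac{\sigma(zw^\da)}{t-\mu}.
\]
By \eqref{eq:haag}, $T$ is a contraction. The identities $(wz^\da)(zw^\da)=\mu\,ww^\da$ and $(zz^\da)(zw^\da)=\mu\,zw^\da$ give
\[
\ma{L\\ V}=T\ma{1\\ V}.
\]
Hence $\|L\|\le1$ by Lemma \ref{l:feedback}.
\end{proof}

Letting $\mu\to1$ with $t=1$, we see that this correspondence has no standard form representation in which $\pi_\X$ is completely contractive.

\subsection{The zero inner product}
Let $\X\subseteq B(H_0)$ be a nonzero operator space, with $\A=\B=\cc$ and the zero inner product. Let $\A$ and $\B$ act by scalars on $H_0\oplus H_0$ and put
\[
\pi_\X(x)=\ma{0&x\\0&0},\qquad U=\ma{0&1\\1&0}.
\]
This is a completely isometric standard form with $\pi_\K=0$, although $\K(\X)\ne0$. Lower bounds for $\pi_\K$ therefore do not follow from lower bounds for $\pi_\X$.

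\section{The optimal standard form of operator $*$-correspondences}\label{s:main}

\subsection{Concrete operator $*$-correspondences}\label{ss:concrete}
Throughout this subsection $\X$ is a concrete operator $*$-correspondence from $\A$ to $\B$, and $t\ge1$. We norm $\A^1$ and $\B^1$ as in Lemma \ref{l:concrete}.

Let $\R\subseteq\sL^1(\X)$ be the $*$-subalgebra obtained by replacing $\K(\X)$ with $\K_0(\X)$. Let $\D:=\B^1\oplus\A^1$ with the maximum norms, and put
\[
\cS_t:=\{x+y^\da\mid x\in M_{i,j}(\X),\ y\in M_{j,i}(\X),\ \|x\|,\|y\|<1/t,\ i,j\ge1\}.
\]
A contraction $d\in M(\D)$ is a sum $b+a$ of contractions $b\in M(\B^1)$ and $a\in M(\A^1)$. A block decomposition of $d$ induces block decompositions of $b$ and $a$.

\begin{lemma}\label{l:corners}
The triple $(\R,\D,\cS_t)$ satisfies Assumption \ref{a:data}. For a contraction $d=b+a$ and for $s=x+y^\da\in\cS_t$, put
\[
g:=\inn{y,a_{22}x}\in M(\B),\qquad c:=(p-b_{22}g)^{-1}\in M(\B^1).
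\]
Then $\|g\|<t^{-2}$, and $\ell=F(d,s)$ satisfies
\begin{align}
p\ell p&=b_{11}+b_{12}\,g\,c\,b_{21},\label{eq:pp}\\
q\ell p&=a_{12}\,x\,c\,b_{21},\label{eq:qp}\\
q\ell q&=a_{11}+(a_{12}\,x\,c\,b_{22})(y^\da a_{21}).\label{eq:qq}
\end{align}
\end{lemma}
\begin{proof}
Conditions (1) and (2) of Assumption \ref{a:data} are clear. The Cauchy--Schwarz inequality and Lemma \ref{l:concrete} give $\|g\|<t^{-2}\le1$, so $c$ exists. Over $\R$ we have the factorization
\[
1-d_{22}s=1-b_{22}y^\da-a_{22}x=(1-b_{22}y^\da)(1-b_{22}g)(1-a_{22}x).
\]
Since $(b_{22}y^\da)^2=0=(a_{22}x)^2$, this matrix is invertible, with inverse
\[
(1+a_{22}x)(q+c)(1+b_{22}y^\da).
\]
As $d_{22}$ may be any contraction of the appropriate size, condition (3) follows. Multiplying the inverse by $s$ gives
\[
s(1-d_{22}s)^{-1}=(x+y^\da+g)(q+c+cb_{22}y^\da)=y^\da+(x+g)\,c\,(p+b_{22}y^\da).
\]
We insert this into the definition of $F(d,s)$ and read off the corners.
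\end{proof}

Write $\|\cdot\|_t:=\|\cdot\|_{\cS_t}$, and let $\omega^t:\R\to B(H)$ and $U$ be given by Proposition \ref{p:lft}(2).

\begin{prop}\label{p:bounds}
Let $\ell=\beta+\xi+\eta^\da+\alpha+k\in M(\R)$, where $\beta\in M(\B^1)$, $\xi,\eta\in M(\X)$, $\alpha\in M(\A^1)$ and $k\in M(\K_0(\X))$. Then
\begin{align*}
\|\ell\|_t&\le\|\beta\|+\|\alpha\|+t\|\xi\|+t\|\eta\|+t^2\|k\|,\\
\|\ell\|_t&\ge\max\Big\{\|\beta\|,\ \|\alpha\|,\ \sqrt{t^2-t^{-2}}\,\|\xi\|,\ \sqrt{t^2-t^{-2}}\,\|\eta\|,\ (t^2-1)\|k\|\Big\}.
\end{align*}
\end{prop}
\begin{proof}
The members of $\cS_t$ and the contractions in $M(\D)$ have seminorm at most one. The upper bound follows from this, submultiplicativity and \eqref{eq:haag}.

In the lower bound we may disregard $\eta$, since $\|\ell^\da\|_t=\|\ell\|_t$. It suffices to show that the other four terms are at most one when $\ell=F(d,s)$. We use the notation of Lemma \ref{l:corners} and put $v:=cb_{21}$. By \eqref{eq:pp},
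\begin{equation}\label{eq:beta}
\ma{\beta\\ v}=b\ma{p\\ gv}.
\end{equation}
Lemma \ref{l:feedback}, applied in a unital completely isometric representation of $\B^1$, gives $\|\beta\|\le1$. By \eqref{eq:qq} we have $\alpha=a_{11}$, so $\|\alpha\|\le1$.

Next, \eqref{eq:beta} and \eqref{eq:col} give $\|v\|^2\le1+t^{-4}\|v\|^2$. By \eqref{eq:qp} we have $\|\xi\|\le t^{-1}\|v\|$, and therefore
\[
(t^2-t^{-2})\|\xi\|^2\le(1-t^{-4})\|v\|^2\le1.
\]
Finally, the identity $c=p+b_{22}gc$ gives $(1-t^{-2})\|c\|\le1$. By \eqref{eq:qq} we have $\|k\|\le t^{-2}\|c\|$. Hence $(t^2-1)\|k\|\le1$.
\end{proof}

The restrictions of $\omega^t$ to $\A$, $\B$ and $\X$ thus form a $t$-bounded representation, which is completely isometric on $\A$ and $\B$. Indeed, the required relations hold because $\omega^t$ is a homomorphism with $\omega^t(\ell^\da)=U\omega^t(\ell)^*U$, and because $x^\da y=\inn{x,y}$ in $\R$. We denote this representation by $\omega^t$ as well.

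We can now prove our first main result.

\begin{thm}\label{t:sharp}
Let $\X$ be a concrete operator $*$-correspondence from $\A$ to $\B$ and let $t>1$. Then $\X$ has a standard form representation $\pi$ such that:
\begin{enumerate}
\item $\pi_\A$ and $\pi_\B$ are completely isometric;
\item $\sqrt{t^2-t^{-2}}\,\|x\|\le\|\pi_\X(x)\|\le t\|x\|$ for all $x\in M(\X)$;
\item $(t^2-1)\|k\|\le\|\pi_\K(k)\|\le t^2\|k\|$ for all $k\in M(\K(\X))$.
\end{enumerate}
In particular, with $\varphi=(1+\sqrt5)/2$, one can achieve
\[
\|x\|\le\|\pi_\X(x)\|\le\sqrt\varphi\,\|x\|,\qquad\varphi^{-1}\|k\|\le\|\pi_\K(k)\|\le\varphi\|k\|.
\]
These constants are optimal. For $\X=C([0,1])$, no representation with $\|\pi_\X\|_\cb\le t$ has a larger lower bound in either (2) or (3), and $\sqrt\varphi$ cannot be replaced by a smaller number.
\end{thm}
\begin{proof}
Take $\pi=\omega^t$. The map $\pi_\K$ agrees with $\omega^t$ on $\K_0(\X)$, so (1)--(3) follow from Proposition \ref{p:bounds} and density. The particular case is $t^2=\varphi$, since $\varphi-1=\varphi^{-1}$.

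Now let $\pi$ be a representation of $C([0,1])$ with $\|\pi_\X\|_\cb\le t$, where $t\ge1$. Proposition \ref{p:example}(1), with $\mu\to1$, shows that any lower bound for $\pi_\X$ is at most $\sqrt{t^2-t^{-2}}$. This number is less than one if $t<\sqrt\varphi$. Since $\|\pi_\K\|_\cb\le t^2$, Proposition \ref{p:example}(2) shows in the same way that any lower bound for $\pi_\K$ is at most $t^2-1$.
\end{proof}

\subsection{Completely isometric standard forms}
We next determine what can be achieved for an individual correspondence. Let $m=(m_{ij})_{i,j=1}^2\in M(\X)$ be a block matrix, let $y\in M(\X)$ have the size of $m_{22}$, and suppose that $\|m\|,\|y\|<1$. Define
\[
\Phi(m,y):=m_{11}+m_{12}\,(p-\inn{y,m_{22}})^{-1}\inn{y,m_{21}}\in M(\X).
\]
The inverse is given by the Neumann series, so $\Phi$ depends only on the right module structure and the inner product.

\begin{thm}\label{t:formula}
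Let $\X$ be a concrete operator $*$-correspondence and let $t\ge1$. For every $\xi\in M(\X)$,
\[
\sup_\pi\|\pi_\X(\xi)\|=\|\xi\|_t=\inf\{\lambda>0\mid\xi=\lambda\,\Phi(m,y),\ \|m\|,\|y\|<1/t\},
\]
where $\pi$ ranges over the $t$-bounded representations. The supremum is attained by $\omega^t$, for all $\xi$ simultaneously.
\end{thm}
\begin{proof}
Denote the infimum by $N(\xi)$. We have $\|\xi\|_t=\|\omega^t(\xi)\|\le\sup_\pi\|\pi_\X(\xi)\|$.

Let $\pi$ be $t$-bounded, and suppose that $\xi=\Phi(m,y)$ with $\|m\|,\|y\|<1/t$. Put
\[
v:=(p-\inn{y,m_{22}})^{-1}\inn{y,m_{21}}\in M(\B),\qquad z:=m_{21}+m_{22}v.
\]
Then $v=\inn{y,z}$ and $\xi=m_{11}+m_{12}v$, so
\[
\ma{\pi_\X(\xi)\\ \pi_\X(z)}=\pi_\X(m)\ma{1\\ \pi_{\X^\da}(y^\da)\pi_\X(z)}.
\]
Lemma \ref{l:feedback} gives $\|\pi_\X(\xi)\|\le1$. By homogeneity, $\sup_\pi\|\pi_\X(\xi)\|\le N(\xi)$ for all $\xi$.

It remains to show that $N(\xi)\le\|\xi\|_t$. Suppose that $\xi=F(d,s)$. In the notation of Lemma \ref{l:corners}, put
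\[
m:=\ma{a_{12}\\ a_{22}}x\ma{b_{21}&b_{22}}.
\]
Then $\|m\|<1/t$, $\inn{y,m_{22}}=gb_{22}$ and $\inn{y,m_{21}}=gb_{21}$. By \eqref{eq:qp},
\[
\Phi(m,y)=a_{12}x\big(p+b_{22}(p-gb_{22})^{-1}g\big)b_{21}=a_{12}\,x\,c\,b_{21}=q\xi p=\xi .
\]
Thus $N(\xi)\le1$, and the required inequality follows by homogeneity.
\end{proof}

\begin{thm}\label{t:iso}
For an operator $*$-correspondence $\X$ from $\A$ to $\B$, the following are equivalent:
\begin{enumerate}
\item $\X$ has a standard form representation in which $\pi_\A$, $\pi_\B$ and $\pi_\X$ are completely isometric;
\item $\X$ is concrete, and $\|\Phi(m,y)\|\le1$ whenever $\|m\|,\|y\|<1$.
\end{enumerate}
\end{thm}
\begin{proof}
A representation as in (1) shows that $\X$ is concrete, and it is $1$-bounded. So Theorem \ref{t:formula} gives $\|\Phi(m,y)\|=\|\pi_\X(\Phi(m,y))\|\le1$.

If (2) holds, then Theorem \ref{t:formula} gives $\|\xi\|\le\|\xi\|_1$ for $\xi\in M(\X)$, and Proposition \ref{p:bounds} gives the reverse inequality. Hence $\omega^1$ is completely isometric on $\X$, as well as on $\A$ and $\B$.
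\end{proof}

\subsection{Arbitrary operator $*$-correspondences}
We now drop the assumption that $\X$ is concrete. As in \cite[Section 4.2]{BKM}, we reduce to the concrete case by changing the norms. Proposition \ref{p:renorm} lets us control the constants.

\begin{thm}\label{t:general}
Let $\X$ be any operator $*$-correspondence from $\A$ to $\B$ and let $t\ge2$. Then $\X$ has a standard form representation $\pi$ such that:
\begin{enumerate}
\item $(t-1)\|\zeta\|\le\|\pi_{\mathcal Z}(\zeta)\|\le t\|\zeta\|$ for $\mathcal Z=\A,\B,\X$ and all $\zeta\in M(\mathcal Z)$;
\item $(t-1)^2\|k\|\le\|\pi_\K(k)\|\le t^2\|k\|$ for all $k\in M(\K(\X))$.
\end{enumerate}
The common lower bound $t-1$ in (1) is optimal. Moreover, $2$ is the least $C$ such that every operator $*$-correspondence has a standard form with $\|\zeta\|\le\|\pi_{\mathcal Z}(\zeta)\|\le C\|\zeta\|$ on the matrices over all three spaces.
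\end{thm}
\begin{proof}
Put $r:=\sqrt{t^2-1}$, $\kappa:=t/r$ and $\tau:=t/\sqrt r$, so that $\tau^2=t\kappa$. Give $\A^1$ and $\B^1$ the norms $\|\cdot\|'$ of Proposition \ref{p:renorm}. Part (2) of that proposition, applied to the left $\A$-module $\X$ and the left $\B$-module $\X^\da$, gives
\begin{equation}\label{eq:kappa}
\|ux\|\le\kappa\|u\|'\|x\|,\qquad\|xv\|\le\kappa\|x\|\|v\|'
\end{equation}
for $u\in M(\A^1)$, $x\in M(\X)$ and $v\in M(\B^1)$. For $\xi\in M(\X)$ define
\[
\|\xi\|':=\tau\inf\{\|u\|'\,\|x\|\,\|v\|'\mid\xi=uxv\}.
\]
The set of products $uxv$ of three contractions is closed under direct sums, and under multiplication by contractions from $M(\A^1)$ on the left and from $M(\B^1)$ on the right. By \eqref{eq:kappa},
\begin{equation}\label{eq:Xprime}
\tau\kappa^{-2}\|\xi\|\le\|\xi\|'\le\tau\|\xi\|.
\end{equation}
Thus the primed norms make $\X$ an operator $\A^1$-$\B^1$-bimodule.

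Let $\xi_i=u_ix_iv_i$ for $i=1,2$, and put $P:=\prod_{i=1}^2\|u_i\|'\|x_i\|\|v_i\|'$. Proposition \ref{p:renorm}(1) and \eqref{eq:kappa} give
\[
\|\inn{\xi_1,\xi_2}\|'=\|v_1^\da\inn{x_1,u_1^\da u_2x_2}v_2\|'\le t\kappa P=\tau^2P.
\]
Taking infima, we obtain the Cauchy--Schwarz inequality for the primed norms. These norms therefore define an operator $*$-correspondence $\X'$, which is concrete by Lemma \ref{l:concrete}.

By \eqref{eq:Xprime}, the spaces $\K(\X')$ and $\K(\X)$ coincide and have equivalent matrix norms. Since $\xi_1\xi_2^\da=(u_1x_1v_1v_2^\da)(u_2x_2)^\da$, we have $\|\xi_1\xi_2^\da\|\le\kappa^3P$. So \eqref{eq:haag} and density show that the norm $\|\cdot\|'$ of $\K(\X')$ satisfies
\begin{equation}\label{eq:Kprime}
\tau^2\kappa^{-3}\|k\|\le\|k\|'\le\tau^2\|k\|.
\end{equation}

Let $\pi$ be the representation $\omega^{\sqrt r}$ of $\X'$, to which Theorem \ref{t:sharp} applies since $r>1$. The estimates for $\A$ and $\B$ follow from Proposition \ref{p:renorm}(1). By \eqref{eq:Xprime} and \eqref{eq:Kprime}, the maps $\pi_\X$ and $\pi_\K$ have the upper bounds $\sqrt r\,\tau=t$ and $r\tau^2=t^2$ in the original norms. They have the lower bounds
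\[
\sqrt{r-r^{-1}}\;\tau\kappa^{-2}=\frac{r\sqrt{r^2-1}}t\qquad\text{and}\qquad(r-1)\tau^2\kappa^{-3}=\frac{(r-1)r^2}t.
\]
The first number is at least $t-1$ exactly when $(t+1)(t^2-2)\ge t^2(t-1)$, that is, when $t^2\ge t+1$. The second is at least $(t-1)^2$ exactly when $r(t+1)\ge t^2+1$, that is, when $t^3\ge t^2+t+1$. Both inequalities hold for $t\ge2$.

For optimality, let $\B=\K(C([0,1]))$ be the operator $*$-algebra from Section \ref{ss:C01}. Regard it as a correspondence from $\B$ to $\B$, with $\inn{b,b'}=b^\da b'$. If $C\ge1$ and $\|\pi_\B\|_\cb\le C$, then Proposition \ref{p:example}(2), with $\mu\to1$, shows that any lower bound for $\pi_\B$ is at most $C-1$. This proves the last two assertions.
\end{proof}

\begin{remark}
The optimality in Theorem \ref{t:general} concerns the common constant for the three spaces, and it is forced by the algebras. We do not claim that the bounds for $\pi_\X$ and $\pi_\K$ in that theorem are separately optimal.
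\end{remark}

\subsection{The intrinsic linking algebra}
The $*$-algebra $\sL(\X)$ and its direct sum norms were defined without choosing a representation. Our last result identifies it as the universal member of the family of linking algebras in \cite{BKM}.

\begin{thm}\label{t:link}
Let $\X$ be an operator $*$-correspondence from $\A$ to $\B$.
\begin{enumerate}
\item The algebra $\sL(\X)$ is a concrete operator $*$-algebra in matrix norms which are completely equivalent to the direct sum norms. It has the corners $p\sL(\X)p=\B$ and $q\sL(\X)p=\X$, and the closed span of $\X\X^\da$ is $\K(\X)$.
\item For every standard form representation $\pi$, the map $\widehat\pi:\sL(\X)\to\sL_\pi(\X)$ is a completely bounded $*$-homomorphism with dense range. For the representations constructed in Theorems \ref{t:sharp} and \ref{t:general} it is a cb-isomorphism.
\item If $\X$ is concrete and $t>1$, one may use the continuous extension of $\|\cdot\|_t$ in (1), and
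\[
\|\ell\|_t=\max\{\|\widehat\pi(\ell)\|\mid\pi\text{ is a $t$-bounded representation}\},\qquad\ell\in M(\sL(\X)).
\]
\end{enumerate}
\end{thm}
\begin{proof}
The first assertion of (2) follows from the formula for $\widehat\pi$ in Section \ref{ss:link}.

Suppose that $\X$ is concrete and $t>1$. By Proposition \ref{p:bounds}, the map $\omega^t$ extends continuously to a homomorphism on $\sL^1(\X)$, and the estimates of that proposition persist. They show that $\|\cdot\|_t$ is completely equivalent to the direct sum norms on $\sL(\X)$, and in particular complete. This proves (1) in the concrete case.

The operators $\omega^t(p)$ and $\omega^t(q)$ are contractive idempotents with sum $1$, so they are complementary orthogonal projections. Hence $Wh:=(\omega^t(p)h,\omega^t(q)h)$ defines an isometry $W:H\to H\oplus H$, and
\[
\widehat{\omega^t}(\ell)=W\omega^t(\ell)W^*,\qquad\ell\in\sL(\X).
\]
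Thus $\widehat{\omega^t}$ is completely isometric on $\sL(\X)$ for the norms $\|\cdot\|_t$. Its range is then closed, which proves (2) in the concrete case.

If $\pi$ is any $t$-bounded representation, then $\widehat\pi$ is completely contractive on $\D$ by Meyer's theorem. For $x+y^\da\in\cS_t$ we have
\[
\|\widehat\pi(x+y^\da)\|=\max\{\|\pi_\X(x)\|,\|\pi_\X(y)\|\}\le1.
\]
Proposition \ref{p:lft}(1) and density now give $\|\widehat\pi(\ell)\|\le\|\ell\|_t$. Equality holds for $\pi=\omega^t$, and (3) follows.

For general $\X$, apply the above to the concrete correspondence $\X'$ from the proof of Theorem \ref{t:general}. The $*$-algebras $\sL(\X')$ and $\sL(\X)$ coincide. Their direct sum norms are completely equivalent by Proposition \ref{p:renorm}(1), \eqref{eq:Xprime} and \eqref{eq:Kprime}.
\end{proof}

\end{document}
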